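\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\bar{\alpha}}
\allowdisplaybreaks

\title{Round Complexity of Monotone Submodular Function Maximization in the Massively Parallel Model with Unrestricted Local Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monotone submodular function can be maximized under a cardinality constraint within a factor $1-\frac1e-\eps$ in $O(1/\eps)$ MapReduce rounds. Liu and Vondr\'ak asked whether this many rounds are needed, and observed that even the ratio $1-\frac1e$ had not been ruled out for a constant number of rounds.

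We answer this question in the massively parallel model, which limits memory and communication but not local computation. Let $n$ be the number of elements and $k$ the size limit. With $n^{1-\sigma}$ space per machine, where $0<\sigma<\frac12$, linear total space, and $k\le n^{1/2-\sigma}/\log n$, the number of rounds needed is
\[
\Theta\left(\frac{\log(1/\eps)}{\log\log(1/\eps)}\right).
\]
For the lower bound, we show that no randomized $q$-round algorithm has ratio better than $1-\frac1e-q^{-O(q)}$, even if it makes unboundedly many oracle queries and broadcasts all the answers for free. In particular, no constant number of rounds gives $1-\frac1e$. For the upper bound, we give a $(2h+2)$-round algorithm with ratio $1-\frac1e-\frac1{h!}$. It evaluates only feasible sets, and its local running time is exponential in $k$.
\end{abstract}

\section{Introduction}

Let $E$ be a set of $n$ elements and $f\colon 2^E\to\bbR_+$ a set function. We write $f(T\mid S)=f(S\cup T)-f(S)$. The function is \emph{monotone} if $f(v\mid S)\ge0$ for all $v$ and $S$, and \emph{submodular} if $f(v\mid S)\ge f(v\mid T)$ whenever $S\subseteq T$ and $v\notin T$. For such a function and an integer $k$, we consider the problem
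\[
\text{maximize } f(S)\quad\text{subject to } |S|\le k,\quad S\subseteq E,
\]
and denote its optimal value by $\opt$. The greedy algorithm has ratio $1-\frac1e$~\cite{NWF}, and polynomially many evaluations of $f$ cannot do better~\cite{NW}.

In applications such as data summarization, the ground set may be spread over many machines. The main cost is then the number of communication rounds, as formalized by the MapReduce and massively parallel models~\cite{KSV,BKS}. Barbosa, Ene, Nguyen and Ward~\cite{BENW} obtained the ratio $1-\frac1e-\eps$ in $O(1/\eps)$ rounds, and Liu and Vondr\'ak~\cite{LV} did so without duplicating the data. The latter authors asked whether $\Theta(1/\eps)$ rounds are necessary. They also noted that there was no evidence against a $(1-\frac1e)$-approximation in a constant number of rounds.

\subsection{Our contributions}

\begin{table}[t]
\centering
\caption{Summary of results. The last column describes the local computation.}\label{tab}
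\begin{tabular}{lllll}
\toprule
 & Ratio & Rounds & Reference & Computation\\
\midrule
Algorithm & $0.545$ & $2$ & \cite{MZ} & polynomial\\
 & $1-\frac1e-\eps$ & $O(1/\eps)$ & \cite{BENW,LV} & polynomial\\
 & $1-\frac1e-\eps$ & $O\bigl(\frac{\log(1/\eps)}{\log\log(1/\eps)}\bigr)$ & Theorem~\ref{thm:alg} & $n^{O(k)}$ time\\
\midrule
Hardness & $1-\frac1e-\eps$ & $\Omega\bigl(\frac{\log(1/\eps)}{\log\log(1/\eps)}\bigr)$ & Theorem~\ref{thm:lb} & unrestricted\\
\bottomrule
\end{tabular}
\end{table}

We first specify how $f$ is accessed. If a machine could evaluate sets that it does not hold, it could solve the problem alone. We therefore use the parallel counterpart of the element-store model of Huang, Kakimura, Mauras and Yoshida~\cite{HKMY}. The algorithms of~\cite{MZ,BENW,LV} access $f$ in this way.

\begin{definition}[Parallel element-store model]
In every round, each machine holds a set of elements. It may evaluate $f$ on any subsets of this set and perform any computation. The machines then exchange elements and messages. After the last round the algorithm outputs a set of at most $k$ elements. The \emph{local space} is the largest number of elements held by one machine. The \emph{total space} is the largest number of elements held in one round by all machines together, counted with multiplicity.
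\end{definition}

Our first result is a lower bound.

\begin{theorem}\label{thm:lb}
There is an absolute constant $C$ with the following property. For every $\sigma\in(0,1)$ and $q\ge1$, there is a size limit $k$ such that every randomized $q$-round algorithm with local space $n^{1-\sigma}$ and total space $n^{1+\sigma/4}$ has an instance on which, with probability $1-o(1)$ as $n\to\infty$, its output has value at most
\[
\Bigl(1-\frac1e-(q+1)^{-Cq}\Bigr)\opt .
\]
\end{theorem}

The proof allows messages of unbounded length and arbitrary redistribution of the elements between rounds. Our second result is a matching algorithm. It obeys the usual restriction that a machine with space $s$ sends and receives $O(s)$ words per round.

\begin{theorem}\label{thm:alg}
For every $h\ge2$, there is a randomized $(2h+2)$-round algorithm that works with any local space $s=\Omega(hk\sqrt{n\log n})$ and $O(1+n/s)$ machines, and with probability $1-O(1/n)$ returns a feasible set of value at least
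\[
\Bigl(1-\frac{(1-1/k)^k}{1-1/h!}\Bigr)\opt\ \ge\ \Bigl(1-\frac1e-\frac1{h!}\Bigr)\opt .
\]
It evaluates $f$ only on feasible sets.
\end{theorem}

Since $(1-1/k)^k\le e^{-1-1/(2k)}$, the ratio is at least $1-\frac1e$ once $h!\ge2k+1$. Thus $O(\log k/\log\log k)$ rounds give the ratio $1-\frac1e$ itself. The two theorems together determine the dependence on $\eps$.

\begin{corollary}
Fix $\sigma\in(0,\frac12)$, and consider $O(n^\sigma)$ machines with local space $n^{1-\sigma}$ and instances with $k\le n^{1/2-\sigma}/\log n$. The least number of rounds that guarantees the ratio $1-\frac1e-\eps$ with probability $\frac23$ for all large $n$ is $\Theta(\log(1/\eps)/\log\log(1/\eps))$.
\end{corollary}

Table~\ref{tab} compares these results with earlier ones. Our algorithm solves local subproblems by exhaustive search, and its space exceeds that of~\cite{BENW,LV} by a factor of about $\sqrt k$. We do not claim a polynomial-time algorithm with the same number of rounds. The lower bound applies whatever the running time.

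\subsection{Our techniques}

\paragraph{Lower bound construction}
We build on the streaming lower bound of~\cite{HKMY}. There, the function value depends only on the number of elements of each color, and a rare red element cannot be told from the many blue ones until a purple element is present. The purple element arrives last, when the red ones have already been discarded. The analysis compares the algorithm with a canonical run that does not depend on the colors.

A parallel algorithm sees the purple element in its first round, so this mechanism buys only one round. We arrange $q+1$ classes in a chain, in which the red elements of each class play the role of the purple element for the next class. Each round then uncovers one class. This raises two difficulties.

First, an algorithm with unrestricted computation makes the best possible use of the red elements it has found. We design the function so that, at size $k$, this gives no advantage: all sets of size $k$ that the algorithm can reach have essentially the same value, slightly below $1-\frac1e$. Removing the advantage of one class requires the next class to have an effect that is larger by a factor polynomial in $q$. This is the source of the bound $q^{-O(q)}$.

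Second, most of the optimal solution lies in a large background class, and the optimal red elements would reveal it as soon as they were collected. We hide it among more candidate solutions than the machines can test. A false candidate behaves exactly like the true one unless many of its background elements are brought to one machine.

We also use ideas from other lower bounds. Smoothing a function so that it hides a small asymmetry exactly comes from the symmetry gap method~\cite{Von}. Continuing an exponential along its tangent is a device of Li, Liu and Vondr\'ak~\cite{LLV}. Chains in which each step exposes one new coordinate are classical in convex optimization~\cite{Nes}.

\paragraph{Our algorithm}
A coordinator keeps a pool of elements and computes an optimal subset of the pool for every size from $0$ to $k$. The other machines return the elements that would improve one of these subsets. Keeping an optimal set of every size is an idea from the two-player protocol of Feldman, Norouzi-Fard, Svensson and Zenklusen~\cite{FNSZ}. Collecting violating elements into a growing pool goes back to Clarkson~\cite{Cla}, and related schemes for submodular functions appear in~\cite{KMVV,BENW}.

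The new part is the analysis. We compare the optimal values, as a function of the size, with a polynomial barrier of degree $h$. Each iteration replaces the barrier by its discrete derivative, and $h$ differentiations produce the factor $h!$.

\subsection{Related work}

Kumar, Moseley, Vassilvitskii and Vattani~\cite{KMVV} obtained the ratio $1-\frac1e-\eps$ in a number of rounds that depends logarithmically on the function values. Mirrokni and Zadimoghaddam~\cite{MZ} introduced randomized composable core-sets for two-round algorithms. Liu and Vondr\'ak~\cite{LV} showed that their $O(1/\eps)$ bound is tight for their own thresholding algorithm. Assadi and Khanna~\cite{AK} proved that a restricted class of algorithms with local space $n^{\gamma}$ needs $\Omega(1/\gamma)$ rounds for any constant ratio. That bound does not grow as $\eps$ tends to $0$.

In the streaming model, the optimal single-pass ratio is $\frac12$~\cite{FNSZ}. Hajiaghayi, Mittal and Monemizadeh~\cite{HMM} recently showed that $\Theta(1/\eps)$ passes are necessary and sufficient for the ratio $1-\frac1e-\eps$, when memory is subquadratic in $k$ and the number of queries is polynomial. Round lower bounds are also known in the adaptivity model~\cite{BS,LLV}. They do not transfer to our setting, where a machine may make a long adaptive sequence of queries within one round.

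\subsection{Organization}
Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}, and Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}. They can be read independently.

\section{Lower Bound for a Cardinality Constraint}\label{sec:lb}

Fix $\sigma$ and $q$, and put $c=\lceil8/\sigma\rceil$. Extra rounds can only help an algorithm, so we assume that $q$ exceeds a large absolute constant. We use the parameters
\begin{equation}\label{eq:par}
\theta_0=\frac1{10^4(q+3)},\quad \delta=\frac{\theta_0^{2q+5}}{4q+12},\quad \alpha=\delta^3,\quad \al=(q+1)\alpha,\quad \eta=\alpha^{3/2}.
\end{equation}
The size limit $k$ will be a constant that depends on $q$ and $c$, with $\alpha k$ an integer.

Let $D=\lfloor n^{\sigma/2}\rfloor$. We partition $E$ into classes $E_0,\dots,E_{q+1}$, where $|E_1|=D$ and $|E_i|=\lfloor n/(q+2)\rfloor$ for $i\ge2$. The remaining elements form the \emph{background class} $E_0$. A \emph{coloring} consists of a fixed bijection $\pi_1\colon\{1\}\times[D]\to E_1$, injections $\pi_i\colon\{i\}\times[D]\to E_i$ for $2\le i\le q$, and an injection $\pi_{q+1}\colon[\alpha k]\to E_{q+1}$. The image $R_i$ of $\pi_i$ is the set of \emph{red} elements of class $i$. The other elements of $E_i$ are \emph{blue}.

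A \emph{candidate} is a pair $(K_j,G_j)$. Its \emph{key} $K_j$ consists of $\alpha k$ labels from $\{i\}\times[D]$ for each $i\in[q]$, and its \emph{group} $G_j$ is a subset of $E_0$ of size $(1-\al)k$. Given a coloring, we identify labels with the corresponding red elements.

\begin{lemma}\label{lem:design}
For fixed $k$ and large $n$, there is a family of at least $\frac13n^{1+\sigma/3}$ candidates such that:
\begin{enumerate}
\itemsep=0pt
\item[(a)] For $j\ne j'$, we have $|K_j\cap K_{j'}|\le c$, and at least one of $K_j\cap K_{j'}$ and $G_j\cap G_{j'}$ is empty.
\item[(b)] For every $X\subseteq E$ with $|X|\le n^{1-\sigma}$, at most $|X|$ indices $j$ satisfy $|X\cap G_j|>c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $J=\lfloor n^{1+\sigma/3}\rfloor$ candidates independently and uniformly. Two keys share more than $c$ labels with probability $O(D^{-c-1})=O(n^{-4})$, so with probability $1-o(1)$ no pair does. A given candidate meets another one in both key and group with probability $O(J/(Dn))=o(1)$. We delete all such candidates. By Markov's inequality, at least half of the candidates remain with probability $1-o(1)$.

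For a fixed nonempty $X$ as in (b), we have $\Pr[|X\cap G_j|>c]=O(n^{-\sigma(c+1)})\le n^{-7}$. The probability that this happens for $|X|$ different indices is at most $(Jn^{-7})^{|X|}\le n^{-5|X|}$. A union bound over $X$ gives (b).
\end{proof}

An instance is determined by this family, a coloring, and the index $j^*$ of the \emph{true} candidate. We write $G^*=G_{j^*}$ and $O=K_{j^*}\cup R_{q+1}\cup G^*$, so that $|O|=k$.

\begin{lemma}\label{lem:hard}
There is a size limit $k$, depending only on $q$ and $c$, such that for every family as in Lemma~\ref{lem:design}, every coloring and every $j^*$, some $f\colon2^E\to\bbR_+$ has the following properties.
\begin{enumerate}
\itemsep=0pt
\item[(i)] $f$ is monotone submodular.
\item[(ii)] [Indistinguishability] For each $i\in[q]$ there is a set function $f_i$, determined by the family and by $\pi_1,\dots,\pi_{i+1}$, such that $f(S)=f_i(S)$ whenever $S$ has at most $c$ elements in each of $R_{i+1},\dots,R_{q+1}$ and $G^*$.
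\item[(iii)] [Output value] If $|S|\le k$ and $|S\cap G^*|\le c$, then $f(S)\le1-\frac1e-\frac{\eta\delta}4$.
\item[(iv)] [Optimal value] $f(O)=1-\alpha^2$.
\end{enumerate}
\end{lemma}

Sections~\ref{sec:profile}--\ref{sec:subm} prove this lemma. We first derive the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Choose $\pi_2,\dots,\pi_{q+1}$ and $j^*$ independently and uniformly. By Yao's principle, it suffices to consider a deterministic algorithm. We let it learn, in every round, the values of all subsets of every machine's set.

Define the \emph{canonical run} by answering the queries of round $i$ with $f_i$, and by stopping if the algorithm would exceed its space bounds. In this run, the sets held in round $i$ depend only on $\pi_1,\dots,\pi_i$, and nothing depends on $j^*$.

Let $X$ be a set held in round $i$ of the canonical run, and let $i'>i$. Then $R_{i'}$ is independent of $X$, so
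\[
\Pr[|X\cap R_{i'}|>c]\le\binom D{c+1}\Bigl(\frac{|X|}{|E_{i'}|}\Bigr)^{c+1}=O(n^{-\sigma(c+1)/2})=O(n^{-4}).
\]
Each round has at most $n^2$ nonempty sets. Hence, with probability $1-o(1)$, this event occurs for no $X$ and no $i'$.

By Lemma~\ref{lem:design}(b), at most $qn^{1+\sigma/4}+k$ groups have more than $c$ elements in a set held during the canonical run or in its output. Since $j^*$ is independent of this run, $G^*$ is one of these groups with probability $O(n^{-\sigma/12})$.

Suppose that none of these events occurs. By Lemma~\ref{lem:hard}(ii) and induction on the round, the actual run equals the canonical run. By (iii) and (iv), the output has value at most
\[
\frac{1-1/e-\eta\delta/4}{1-\alpha^2}\,\opt\le\Bigl(1-\frac1e-\frac{\eta\delta}5\Bigr)\opt,
\]
where we used $\alpha^2=\sqrt\delta\cdot\eta\delta$. Finally, $\eta\delta=\delta^{11/2}=q^{-O(q)}$.
\end{proof}

\subsection{Construction of the profile}\label{sec:profile}

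Apart from the candidates, the value of a set $S$ will be $1-e^{-t+\eta P(t,z)}$. Here $t=|S|/k$, and $z=(b_1,r_1,\dots,b_{q+1},r_{q+1})$ lists the numbers of blue and red elements of each class in units of $\alpha k$. We call $P$ the \emph{profile}. Subscripts on $P$ denote partial derivatives, $|z|$ is the sum of the coordinates, and $x_+=\max\{x,0\}$.

Put $\beta=\delta/2$, $\lambda=1/8$, $\theta(\tau)=\theta_0(1-\tau)_+$, and $a_i=2(q-i)+4$ for $0\le i\le q$. Fix two smooth functions on $\bbR_+$:
\begin{itemize}
\itemsep=0pt
\item a concave non-decreasing function $g\le18$ with $g(r)=r$ for $r\le17$;
\item a non-negative non-increasing function $\phi$ with $0\le\phi''\le8$, with $\phi(w)=e^{-w}$ for $w\le\beta$, and with $\phi'(w)\le-(1-2\beta)$ for $w\le\frac12$.
\end{itemize}
To obtain $\phi$, let $\phi''$ follow $e^{-w}$ up to $\beta$ and fall to $0$ by $2\beta$, and then raise $\phi'$ to $0$ on $[\frac12,\frac34]$. Convexity gives $(1-w)_+\le\phi(w)\le1$.

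\begin{definition}\label{def:P}
For $i\in[q]$ and $\theta=\theta(\tau)$, let
\begin{gather*}
\xi_i=\theta(b_i-t)+\lambda(b_{i+1}-t),\qquad w_i=\theta g(r_i)+\lambda r_{i+1},\\
\Phi_i=e^{-\xi_i}\phi(w_i)+\xi_i+\theta r_i+\lambda r_{i+1}-1 .
\end{gather*}
For $t\ge0$ and $z\ge0$, define
\[
P(t,z)=\int_0^t\theta(\tau)^{a_0+1}d\tau-\delta t-\theta(t)^{a_0+1}g(r_1)+\sum_{i=1}^q\int_t^\infty\theta(\tau)^{a_i}\Phi_i\,d\tau .
\]
\end{definition}

We also need lower estimates $\ell_i$ for $-P_{r_i}$ that are convex in each coordinate of $z$. Let
\begin{align*}
L_i&=\theta\bigl((1-2\beta)e^{-\xi_i}(1-r_i/16)_+(1-r_{i+1})_+-1\bigr),\\
L_i'&=\lambda\bigl((1-2\beta)e^{-\xi_i}(1-r_{i+1})_+-1\bigr).
\end{align*}
For $i\in[q+1]$, define $\ell_i(t,z)$ as the sum of the following terms:
\[
\int_t^\infty\theta^{a_i}L_i\,d\tau\ \ (\text{if }i\le q),\qquad
\int_t^\infty\theta^{a_{i-1}}L'_{i-1}\,d\tau\ \ (\text{if }i\ge2),\qquad
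\theta(t)^{a_0+1}(1-r_1)_+\ \ (\text{if }i=1).
\]

\subsubsection{Ideas behind the profile}

We want $P$ to grow from $0$ at $t=0$ to $\delta$ at $t=1$ for every $z$, because then all sets of size $k$ have value below $1-\frac1e$. If a solution of value about $1$ exists, the marginal values of its elements must always add up to the remaining value. Its background elements have to look ordinary, so any growth of $P$ must be matched by extra marginal value of its red elements. This is the inequality $P_t\le\sum_i\ell_i$.

At first the red elements of class $1$ supply the extra value. An algorithm will pick them, and their advantage must disappear by time $1$. This is paid for by $\Phi_1$, in which they overlap the blue elements of class $2$ more than the red ones. The advantage that this gives to the red elements of class $2$ is paid for by $\Phi_2$, and so on. The red elements of the last class are never collected, so nothing has to pay for them.

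\subsection{Correctness of the profile}

Call a function of several non-negative variables \emph{diminishing} if it is non-negative and non-increasing, and its decrease along any coordinate is non-increasing in all the variables. For a non-negative $C^2$ function, this means that the first partial derivatives are non-positive and all second partial derivatives are non-negative. Diminishing functions are closed under non-negative combinations and under substitution of non-negative linear forms. They are also closed under products, because
\[
F(x)G(x)-F(x')G(x')=F(x)\bigl(G(x)-G(x')\bigr)+G(x')\bigl(F(x)-F(x')\bigr).
\]

\begin{lemma}\label{lem:P}
The function $P$ is $C^3$ and has the following properties, where $y$ and $y'$ range over the coordinates of $z$, possibly with $y=y'$.
\begin{enumerate}
\itemsep=0pt
\item[(P1)] $P(0,0)=0$, and $P(1,z)=\delta$ for all $z$.
\item[(P2)] $P_{yy'}\ge0$ and $P_{tyy'}\le P_{yy'}/4$.
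\item[(P3)] The decrease of $e^{-t/2}\ell_i(t,z)$ along $y$ is non-negative, and it is non-increasing in $t$ and $z$.
\item[(P4)] If $z'$ arises from $z$ by increasing each red coordinate by at most $1$, then $\ell_i(t,z)\le-P_{r_i}(t,z')$.
\item[(P5)] With absolute constants, $\partial_t^jP=O(1+t+|z|)$ for $j\le3$, and $P_t\le O(1)$. For $j\le2$, both $\partial_t^jP_y$ and $\partial_t^j\ell_i$ are $O(1)$. Moreover, $\ell_i$ is $O(1)$-Lipschitz in each coordinate.
\item[(P6)] Let $i\ge2$. On the region $r_i,\dots,r_{q+1}\le\beta$, the function $P$ depends on each class $i'>i$ only through $b_{i'}+r_{i'}$.
\item[(P7)] If $r_{q+1}=0$, then $P_t\le\sum_{i=1}^{q+1}\ell_i-\delta/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Smoothness at $t=1$ follows from $a_i\ge4$. For $t\ge1$ we have $P=2\delta-\delta t$ and $\ell_i=0$, so we assume $t\le1$. Then
\begin{equation}\label{eq:basic}
\theta+\lambda\le\tfrac14,\qquad \xi_i\ge-\tfrac14,\qquad e^{-\xi_i}\le\tfrac43 .
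\end{equation}

\textbf{(P1)} At $t=0$ and $z=0$, every $\Phi_i$ vanishes. Also $\int_0^1\theta^{a_0+1}d\tau=2\delta$.

\textbf{(P2), (P3)} Up to terms that are affine in $z$, the function $\Phi_i$ equals $e^{(\theta+\lambda)t}$ times $e^{-\theta b_i-\lambda b_{i+1}}\phi(w_i)$. The latter is diminishing in $z$, because $\phi$ is convex and non-increasing and $g$ is concave and non-decreasing. Increasing $t$ multiplies it at relative rate at most $\frac14$ and shrinks the range of integration. The term $-\theta(t)^{a_0+1}g(r_1)$ is convex in $r_1$, and its second derivative decreases with $t$. This proves (P2). The same argument proves (P3), since the parts of $L_i$ and $L_i'$ that depend on $z$ are also $e^{(\theta+\lambda)t}$ times diminishing functions of $z$.

\textbf{(P4)} We have
\[
-\partial_{r_i}\Phi_i=\theta\bigl(-\phi'(w_i)g'(r_i)e^{-\xi_i}-1\bigr),\qquad
-\partial_{r_{i+1}}\Phi_i=\lambda\bigl(-\phi'(w_i)e^{-\xi_i}-1\bigr).
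\]
If $r_{i+1}<1$ at $z$, then $w_i\le18\theta_0+2\lambda\le\frac12$ at $z'$, so $-\phi'(w_i)\ge1-2\beta$ there. If $r_i<16$ at $z$, then $g'(r_i)=1$ at $z'$. In the other cases the corresponding product in $L_i$ or $L_i'$ is zero. Hence the two derivatives at $z'$ are at least $L_i$ and $L_i'$ at $z$. Likewise, $g'(r_1)$ at $z'$ is at least $(1-r_1)_+$ at $z$.

\textbf{(P5)} Differentiation in $t$ gives integrals over $\tau$ and boundary terms at $\tau=t$. In the boundary terms, the integrand is differentiated in $\theta$ at most twice, and at most once for $P_y$ and $\ell_i$. So only $\phi,\phi',\phi'',g,g'$ occur, and they are bounded. We also have $a_i\theta_0\le1$ and $\theta^j|b_i-t|^je^{-\xi_i}=O(1)$ for $j\le2$. Thus index $i$ contributes $O(\theta_0^{a_i-2}(1+|z|))$ to $\partial_t^jP$, and $O(\theta_0^{a_i-2})$ to the other quantities. These bounds sum geometrically. The upper bound on $P_t$ follows from $\Phi_i\ge-\frac54$ and
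\begin{equation}\label{eq:Phit}
\partial_t\Phi_i=(\theta+\lambda)\bigl(e^{-\xi_i}\phi(w_i)-1\bigr).
\end{equation}

\textbf{(P6)} If $r_{i'},r_{i'+1}\le\beta$, then $\Phi_{i'}=e^{-\xi_{i'}-w_{i'}}+\xi_{i'}+w_{i'}-1$. This depends only on $b_{i'}+r_{i'}$ and $b_{i'+1}+r_{i'+1}$. Classes beyond $i$ occur only in the terms $\Phi_{i'}$ with $i'\ge i$.

\textbf{(P7)} Write $\bar r_i=\min\{r_i,16\}$ and $\hat r_i=\min\{r_i,1\}$. Note that $\bar r_i\le g(r_i)\le\frac98\bar r_i$.

\begin{claim}\label{c1}
$L_i+L_i'-\partial_t\Phi_i\ge e^{-\xi_i}\theta\bar r_i/16-\hat r_{i+1}-\beta$.
\end{claim}
\begin{proof}
If $r_{i+1}\ge1$, the left side is at least $-\frac13$ by~\eqref{eq:basic} and~\eqref{eq:Phit}, while the right side is at most $\frac43\theta-1$. Otherwise $w_i\le\frac12$, so $\phi(w_i)\le1-w_i+\beta\le1-\theta\bar r_i+\beta$. The left side is then at least $e^{-\xi_i}$ times
\[
(\theta+\lambda)(1-r_{i+1}-2\beta)-\frac{\theta\bar r_i}{16}-(\theta+\lambda)(1-\theta\bar r_i+\beta)
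\ \ge\ \frac{\theta\bar r_i}{16}-(\theta+\lambda)(r_{i+1}+3\beta).
\]
The claim follows from $e^{-\xi_i}(\theta+\lambda)\le\frac13$.
\end{proof}

\begin{claim}\label{c2}
$\Phi_i\ge-41\theta^2\bar r_i-2\hat r_{i+1}$. If $\xi_i\ge1$, then $\Phi_i\ge\frac13$.
\end{claim}
\begin{proof}
We have $\Phi_i\ge e^{-\xi_i}(1-w_i)_++\xi_i+w_i-1$. If $r_{i+1}\ge1$, this is at least $-\frac54$. Otherwise $w_i\le\frac12$, and minimizing over $\xi_i$ gives
\[
\Phi_i\ge\ln(1-w_i)+w_i\ge-w_i^2\ge-2\theta^2g(r_i)^2-2\lambda^2r_{i+1}^2\ge-41\theta^2\bar r_i-\hat r_{i+1}.
\]
If $\xi_i\ge1$, then $\Phi_i\ge(e^{-\xi_i}-1+\xi_i)+w_i(1-e^{-\xi_i})\ge\frac1e$.
\end{proof}

Let $\vartheta=\theta(t)$. By Definition~\ref{def:P}, we have $\sum_i\ell_i-P_t=\delta+\sum_{i=0}^q\Gamma_i$, where
\begin{align*}
\Gamma_0&=-\vartheta^{a_0+1}\hat r_1-(a_0+1)\theta_0\vartheta^{a_0}g(r_1)\ \ge\ -\vartheta^{a_0}\hat r_1,\\
\Gamma_i&=\vartheta^{a_i}\Phi_i\big|_{\tau=t}+\int_t^1\theta^{a_i}\bigl(L_i+L_i'-\partial_t\Phi_i\bigr)d\tau\qquad(i\in[q]).
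\end{align*}
We show that, for $i\in[q]$,
\begin{equation}\label{eq:Gamma}
\Gamma_i\ge3\vartheta^{a_i+2}\hat r_i-3\vartheta^{a_i}\hat r_{i+1}-\beta\vartheta^{a_i}.
\end{equation}
If $\xi_i\ge1$ at $\tau=t$, the two claims give $\Gamma_i\ge\vartheta^{a_i}(\frac13-\hat r_{i+1}-\beta)$, which implies~\eqref{eq:Gamma}. Otherwise $\xi_i\le1+\theta_0$ for all $\tau\ge t$, because $\theta$ decreases and $b_i-t\ge-1$. So $e^{-\xi_i}\ge\frac14$ throughout. Moreover,
\[
\int_t^1\theta^{a_i+1}d\tau=\frac{\vartheta^{a_i+2}}{\theta_0(a_i+2)}\ge5000\,\vartheta^{a_i+2}.
\]
The claims now give $\Gamma_i\ge(\frac{5000}{64}-41)\vartheta^{a_i+2}\bar r_i-\vartheta^{a_i}(3\hat r_{i+1}+\beta)$, which again implies~\eqref{eq:Gamma}.

Since $a_i+2=a_{i-1}$ and $\hat r_{q+1}=0$, the bounds~\eqref{eq:Gamma} telescope. Together with the bound on $\Gamma_0$, they give $\sum_{i=0}^q\Gamma_i\ge-\beta=-\delta/2$.
\end{proof}

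\subsection{The colorwise-symmetric part}

We now measure all counts in units of $k$. A \emph{count vector} $x\ge0$ has a coordinate $x_0$ for the background class, and a blue and a red coordinate for each other class. We put $t=|x|$, and let $z$ be the vector of blue and red coordinates divided by $\alpha$. Let $\Lambda=\lceil2\ln(1/\alpha)\rceil+2$ and $\kappa=\eta/\alpha=\sqrt\alpha$. On the domain $|x|\le\Lambda+1$, define
\[
u(x)=e^{-t+\eta P(t,z)},\qquad \rho(x)=-\frac{\partial u}{\partial x_0}=u(x)(1-\eta P_t),\qquad m_i(x)=e^{-3\al}u(x)\bigl(1+\kappa\ell_i(t,z)\bigr).
\]
We regard a vector $o\in[0,\alpha]^{q+1}$ as a count vector supported on the red coordinates. For $|x|\le\Lambda$, put
\[
N(x,o)=u(x+o)-\sum_{i=1}^{q+1}(\alpha-o_i)\,m_i(x).
\]
Here $u$ is the value still to be gained, and $\rho$ is the marginal rate of a background element. The function $N$ will be the marginal value of the whole true group.

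\begin{lemma}\label{lem:u}
The following hold.
\begin{enumerate}
\itemsep=0pt
\item[(a)] The functions $u$, $\rho$ and $m_i$ are diminishing. Also $u(0)=1$, $u(x)\le2e^{-|x|}$, and $u(x)\ge e^{-1+\eta\delta}$ whenever $|x|\le1$.
\item[(b)] $N$ is non-negative, and it is non-increasing in $x$ and in $o$.
\item[(c)] If the red coordinate of class $q+1$ in $x$ is zero, then $N(x,0)\le(1-\al)\rho(x)-\frac{\eta\delta}4u(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof, $O(\cdot)$ hides absolute constants, and $o(1)$ refers to $q\to\infty$, uniformly on the domain. By~\eqref{eq:par}, the quantities $\kappa\Lambda$, $q\kappa$ and $\al^2/(\eta\delta)$ are $o(1)$.

\textbf{(a)} The derivative $\partial$ along a blue or red coordinate of $x$ equals $\partial_t+\alpha^{-1}\partial_y$ for the corresponding $y$. Along $x_0$ it equals $\partial_t$, and then we read derivatives in $y$ as zero. We have $\eta|z|\le\kappa(\Lambda+1)$. So (P5) shows that, for $Q\in\{P,P_t\}$,
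\[
\eta Q=o(1),\qquad \partial(\eta Q)=o(1),\qquad \partial\partial'(\eta Q)=\frac{\eta}{\alpha^2}Q_{yy'}+o(1).
\]
Consequently $\partial u=-(1+o(1))u$ and $\partial\rho=-(1+o(1))u$, and
\begin{align*}
\partial\partial'u&=u\Bigl(1+o(1)+\frac\eta{\alpha^2}P_{yy'}\Bigr),\\
\partial\partial'\rho&=u\Bigl(1+o(1)+\frac\eta{\alpha^2}\bigl((1-\eta P_t)P_{yy'}-P_{tyy'}\bigr)\Bigr).
\end{align*}
Both are non-negative by (P2). The same computation shows that $e^{t/2}u$ is diminishing. The function $e^{-t/2}(1+\kappa\ell_i)$ is positive, decreasing and convex in $t$ by (P5). By (P3) it is therefore diminishing in $(t,z)$, and hence in $x$. The function $m_i$ is a constant times the product of these two functions, so it is diminishing.

The bound $u(x)\le2e^{-|x|}$ follows from $\eta P=o(1)$. The remaining statements follow from (P1), after increasing $x_0$ until $|x|=1$.

\textbf{(b)} We have $u(x+o)\ge e^{-2\al}u(x)$, while the sum in the definition of $N$ is at most $2\al u(x)$. So $N\ge0$.

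Along any coordinate of $x$, the term $u(x+o)$ decreases at rate at least $u(x)/2$. By (P5), the sum decreases at rate at most $\al\cdot O(1+\kappa/\alpha)u(x)=o(1)u(x)$. So $N$ is non-increasing in $x$.

Along $o_i$, the term $u(x+o)$ decreases at rate $u\cdot(1-\eta P_t-\kappa P_{r_i})$, evaluated at $x+o$. Passing from $x$ to $x+o$ increases $t$ by at most $\al$ and each red coordinate of $z$ by at most $1$. By (P4) and (P5), this rate is at least
\[
e^{-2\al}u(x)\bigl(1+\kappa\ell_i(t,z)-O(\kappa\al)\bigr)\ge m_i(x).
\]
So $N$ is non-increasing in $o_i$.

\textbf{(c)} Let $\ell=\sum_i\ell_i$. By (P5), $\eta|\ell|\le\al$. Therefore, using (P7) in the second line,
\begin{align*}
N(x,0)/u(x)&=1-e^{-3\al}(\al+\eta\ell)\le1-\al-\eta\ell+6\al^2,\\
(1-\al)\rho(x)/u(x)&\ge(1-\al)(1-\eta\ell+\eta\delta/2)\ge1-\al-\eta\ell-\al^2+\eta\delta/3 .
\end{align*}
The statement follows from $7\al^2\le\eta\delta/12$.
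\end{proof}

\subsection{Construction of the hard function}

We choose a small $\zeta_1>0$, then a small rational $\zeta_2>0$, and finally a large $k$ such that $\alpha k$ and $\nu=\zeta_2k$ are integers. From now on, the constant in $O(\zeta_1)$ depends only on $q$, and the constant in $O(\zeta_2)$ depends only on $q$ and $\zeta_1$. The constants in $O(k^{-j})$ may depend on $q,c,\zeta_1,\zeta_2$. None of them depends on $n$.

Fix a smooth function $\chi$ on $\bbR_+$ with $\chi=0$ on $[0,\zeta_1]$, $0\le\chi'\le1$, and $\chi(y)\ge y-3\zeta_1$. We apply it to vectors coordinatewise. Fix also a smooth non-increasing function $\psi$ with $\psi=1$ on $[0,\frac12]$ and $\psi=0$ on $[1,\infty)$.

Put $\tilde K_j=K_j$ for $j\ne j^*$, and $\tilde K_{j^*}=K_{j^*}\cup R_{q+1}$. For a set $S$ with $|S|\le\Lambda k$, we use the following notation.
\begin{itemize}
\itemsep=0pt
\item $n^*=|S\cap G^*|$, and $p=(n^*-\nu)_+/(|G^*|-\nu)\in[0,1]$.
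\item $x$ is the count vector of $S$, except that only $\min\{n^*,\nu\}$ elements of $G^*$ are counted in $x_0$.
\item $o^j$ is the count vector of $S\cap\tilde K_j$, and $o=o^{j^*}$.
\item $\omega_j=\frac1k\min\{c,|S\cap G_j|\}\,\psi(n^*/\nu)$ for $j\ne j^*$, and $\omega_{j^*}=\frac1k\min\{n^*,\nu\}$.
\item $\Delta_j=\rho(x-\chi(o^j))-\rho(x)$, which is non-negative by Lemma~\ref{lem:u}(a).
\end{itemize}

\begin{definition}
For $|S|\le\Lambda k$, let
\begin{align*}
U(S)&=u(x)-p\,N(x-o,o)=(1-p)\,u(x)+p\sum_i(\alpha-o_i)\,m_i(x-o),\\
M(S)&=\sum_j\omega_j\Delta_j,\\
W(S)&=U(S)-M(S)+\alpha^2e^{-|S|/k}.
\end{align*}
Set $f(S)=1+\alpha^2-\max\{W(S),2\alpha^2\}$ if $|S|\le\Lambda k$, and $f(S)=1-\alpha^2$ otherwise.
\end{definition}

The term $M$ lets an element of $G_j$ almost ignore its overlap with the key $\tilde K_j$. For a false candidate, only the first $c$ elements of the group have this benefit. For the true candidate, the benefit continues up to $\nu$ elements, and after that $U$ takes over.

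Call $j$ \emph{active} for $S$ if $\chi(o^j)\ne0$. Inactive indices have $\Delta_j=0$ on $S$ and on all its subsets. An active $j\ne j^*$ satisfies $|S\cap K_j|>\zeta_1k$. By Lemma~\ref{lem:design}(a), any $h$ such keys cover at least $h\zeta_1k-h^2c$ elements of $S$. For $h=\lceil2\Lambda/\zeta_1\rceil$ and large $k$, this exceeds $\Lambda k$. Hence
\begin{equation}\label{eq:active}
\text{at most $\lceil2\Lambda/\zeta_1\rceil$ indices are active, and}\quad\sum_{j\text{ active}}\omega_j\le\zeta_2+O(k^{-1}).
\end{equation}

\subsection{Correctness of function values}

We prove Lemma~\ref{lem:hard}(ii)--(iv). We may assume that $c\le\min\{\zeta_1k,\ \beta\alpha k,\ \nu/2\}$.

Let $S$ be as in (ii), with $|S|\le\Lambda k$. Then $p=0$, the vector $x$ is the ordinary count vector, and $\omega_j=\frac1k\min\{c,|S\cap G_j|\}$ for every $j$, including $j^*$. Each vector $\chi(o^j)$ vanishes on the classes beyond $i$. By (P6), the values of $u$ and $\rho$ at $x$ and at $x-\chi(o^j)$ do not change if the red elements of the classes beyond $i+1$ are recolored blue. The resulting expression involves neither $j^*$ nor $\pi_{i+2},\dots,\pi_{q+1}$. We take it as the definition of $f_i$, with $f_i=f$ on sets of more than $\Lambda k$ elements.

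Let $S$ be as in (iii). Then $U(S)=u(x)\ge(1+\eta\delta)/e$ by Lemma~\ref{lem:u}(a). Every $\omega_j$ is at most $c/k$, so $M(S)=O(k^{-1})$ by~\eqref{eq:active}. For large $k$, this gives
\[
f(S)\le1+\alpha^2-\frac{1+\eta\delta}e+O(k^{-1})\le1-\frac1e-\frac{\eta\delta}4 .
\]

For $S=O$, we have $p=1$ and $o_i=\alpha$ for all $i$. So $U(O)=0$ and $W(O)\le\alpha^2$, which gives (iv).

\subsection{Monotonicity and submodularity}\label{sec:subm}

For a set function $F$ and $v\notin S$, write $D_vF(S)=F(S+v)-F(S)$.

\begin{lemma}\label{lem:W}
For a suitable choice of $\zeta_1,\zeta_2,k$, we have $D_vW(S)\le0$ and $D_vD_{v'}W(S)\ge0$ for distinct $v,v'\notin S$, whenever the sets involved have at most $\Lambda k$ elements.
\end{lemma}
\begin{proof}
The last term of $W$ has first differences at most $-\alpha^2e^{-\Lambda}/k$ and second differences at least $\alpha^2e^{-\Lambda}/k^2$. It therefore suffices to prove
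\begin{align}
k\,D_v(U-M)&\le O(\zeta_2)+O(k^{-1}),\label{eq:first}\\
k^2D_vD_{v'}(U-M)&\ge-O(\zeta_2)-O(k^{-1}).\label{eq:second}
\end{align}
All sums over $j$ below are restricted to the indices that are active for the largest set involved.

We begin with the weights. By their definition,
\begin{equation}\label{eq:omega}
D_v\omega_j=\frac{\gamma_j(v)}k+O(k^{-2}),
\end{equation}
where $\gamma_j(v)\in[0,1]$, and $\gamma_j(v)=0$ unless $v\in G_j$ and $n^*<\nu$. Moreover, $D_vD_{v'}\omega_j\le O(k^{-3})$. Indeed, $\omega_{j^*}$ is a concave function of a count. For $j\ne j^*$, the factor $\min\{c,|S\cap G_j|\}$ is concave and non-decreasing, while $\psi(n^*/\nu)$ is non-increasing and has second differences $O(k^{-2})$.

Each $\Delta_j$ is a $C^2$ function of $(x,o^j)$, with derivatives bounded in terms of $q$ and $\zeta_1$. By Lemma~\ref{lem:u}(a) and (b), we have $D_vU\le0$. Hence~\eqref{eq:first} follows from $\Delta_j\ge0$, \eqref{eq:active} and~\eqref{eq:omega}. For~\eqref{eq:second}, we distinguish two cases.

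\medskip\noindent\textbf{Case 1: $v,v'\in G^*$ and $n^*=\nu-1$.}
Let $x$ and $o$ be the vectors of $S+v$, and put $x'=x-o$. Adding $v$ to $S$ increases $x_0$ and $\omega_{j^*}$ by $1/k$, and changes every other $\omega_j$ by $O(k^{-2})$. So it decreases $k(U-M)$ by at least
\[
\rho(x)+\Delta_{j^*}-O(\zeta_2)-O(k^{-1})\ \ge\ \rho(x')-O(\zeta_1)-O(\zeta_2)-O(k^{-1}),
\]
where we used $0\le o-\chi(o)\le3\zeta_1$. Adding $v'$ afterwards changes only $p$. The vector $x'$ has no red element of class $q+1$, because $R_{q+1}\subseteq\tilde K_{j^*}$. By Lemma~\ref{lem:u}(b) and (c), this second step decreases $k(U-M)$ by
\[
\frac{N(x',o)}{1-\al-\zeta_2}\ \le\ \rho(x')-\frac{\eta\delta}4u(x')+O(\zeta_2).
\]
On its domain, $u$ is bounded below by a positive constant that depends only on $q$. So, for small $\zeta_1$ and $\zeta_2$ and large $k$, the first decrease exceeds the second. Thus $D_vD_{v'}(U-M)\ge0$.

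\medskip\noindent\textbf{Case 2: all other pairs.}
We first check that $D_vD_{v'}U\ge0$.
\begin{itemize}
\itemsep=0pt
\item If neither element is in $G^*$, then $p$ is constant. The second expression for $U$ is diminishing in $(x-o,o)$ by Lemma~\ref{lem:u}(a).
\item If one of them is in $G^*$ and $n^*<\nu$, then $U=u(x)$ on all four sets, and each of $v,v'$ adds $1/k$ to a coordinate of $x$.
\item If $v\in G^*$ and $n^*\ge\nu$, then $D_vU=-N(x-o,o)/(|G^*|-\nu)$. Adding $v'$ does not decrease this, by Lemma~\ref{lem:u}(b).
\end{itemize}
For $M$, we use the product rule
\begin{align*}
D_vD_{v'}(\omega_j\Delta_j)={}&\omega_j\,D_vD_{v'}\Delta_j+(D_vD_{v'}\omega_j)\,\Delta_j(S+v+v')\\
&+(D_v\omega_j)\,D_{v'}\Delta_j(S+v)+(D_{v'}\omega_j)\,D_v\Delta_j(S+v').
\end{align*}
By~\eqref{eq:active}, the first two terms sum over $j$ to at most $(O(\zeta_2)+O(k^{-1}))/k^2$.

Consider the third term. If $n^*\ge\nu$, it is zero, so assume $n^*<\nu$. Let $\partial'$ be the derivative along the coordinate of $x$ that counts $v'$, and put $H=-\partial'\rho$. Since $\rho$ is diminishing, $H$ is non-negative and non-increasing. Up to an error $O(k^{-1})$, the quantity $kD_{v'}\Delta_j(S+v)$ equals
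\[
\begin{cases}
H(x)-H(x-\chi(o^j))\le0 & \text{if }v'\notin\tilde K_j,\\
H(x)-(1-\chi'(o^j_i))\,H(x-\chi(o^j))\le H(x) & \text{if }v'\in\tilde K_j\cap E_i .
\end{cases}
\]
By Lemma~\ref{lem:design}(a), at most one index $j$ satisfies both $v\in G_j$ and $v'\in\tilde K_j$. So, by~\eqref{eq:omega}, the third terms sum to at most $H(x)/k^2+O(k^{-3})$ if $v\in E_0$ and $v'$ is red, and to at most $O(k^{-3})$ otherwise. In the former situation, $U=u(x)$ on all four sets, and therefore
\[
D_vD_{v'}U=\frac1{k^2}\,\partial'\frac{\partial u}{\partial x_0}(x)+O(k^{-3})=\frac{H(x)}{k^2}+O(k^{-3}).
\]
This cancels the term $H(x)/k^2$. The fourth term is symmetric, and the two situations in which such a term appears exclude each other. This proves~\eqref{eq:second}.
\end{proof}

If $|S|=\Lambda k$, then $|x|\ge\Lambda-1$, so $U(S)\le u(x)\le\alpha^2$ and $W(S)\le2\alpha^2$. Hence $f(v\mid S)=0$ whenever $|S|\ge\Lambda k$. For smaller sets,
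\[
f(v\mid S)=\min\bigl\{-D_vW(S),\ (W(S)-2\alpha^2)_+\bigr\}.
\]
By Lemma~\ref{lem:W}, this is non-negative and non-increasing in $S$. Finally, $f(\emptyset)=0$. This proves Lemma~\ref{lem:hard}(i), and completes the proof of Theorem~\ref{thm:lb}.

\section{Algorithm}\label{sec:alg}

We assume that $2\le k\le n$, since the case $k=1$ is trivial. For a tuple $(S_0,\dots,S_k)$ with $|S_j|\le j$, call an element $v$ a \emph{violator} if $f(S_j+v)>f(S_{j+1})$ for some $j<k$. Algorithm~\ref{alg} starts from a set $X\subseteq E$. Its approximation ratio holds for every $X$. In Section~\ref{sec:impl} we choose $X$ so that the pools stay small.

\begin{algorithm}[t]
\caption{}\label{alg}
\begin{algorithmic}[1]
\Procedure{Collect}{$X,h$}
\State $C_0:=X$.
\For{$i=0,\dots,h$}
\State For $j=0,\dots,k$, let $S^i_j$ maximize $f$ among the subsets of $C_i$ of size at most $j$.
\If{$i<h$}
\State Let $C_{i+1}$ consist of $C_i$ and all violators of $(S^i_0,\dots,S^i_k)$.
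\EndIf
\EndFor
\State \Return $S^h_k$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Approximation ratio}

\begin{lemma}\label{lem:ratio}
For $h\ge2$, Algorithm~\ref{alg} returns a set of value at least $\bigl(1-\frac{(1-1/k)^k}{1-1/h!}\bigr)\opt$.
\end{lemma}
\begin{proof}
Scale $f$ so that $\opt=1$, and let $O$ be an optimal set with $|O|=k$. Put $\gamma=1-1/k$ and
\[
U_i(j)=1-f(S^i_j),\qquad V_i(j)=\frac{U_i(j)}{\gamma^j},\qquad B_m(j)=\frac1{k^m}\binom{k-j}m,\qquad Z=\frac1{1-B_h(0)} .
\]
The quantity $U_i(j)$ is non-increasing in $i$ and in $j$, and $B_m(j)$ is non-increasing in $j$. Since $B_h(0)\le1/h!$, it suffices to prove $V_h(k)\le Z$. Suppose that this fails. Then $V_i(k)>Z$ and $U_i(j)>0$ for all $i$ and $j$.

We show by induction that, for each $i=0,\dots,h$, some $j\in\{0,\dots,k\}$ satisfies
\begin{equation}\label{eq:barrier}
V_i(j)\le Z\bigl(1-B_{h-i}(j)\bigr).
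\end{equation}
This gives a contradiction at $i=h$, because $B_0=1$. For $i=0$, we take $j=0$.

Let $i<h$ and $m=h-i$, and let $j$ be the largest index that satisfies~\eqref{eq:barrier}. Then $j<k$, and
\[
V_i(j+1)>Z\bigl(1-B_m(j+1)\bigr)\ge Z\bigl(1-B_m(j)\bigr)\ge V_i(j).
\]
Let $d=U_i(j)-U_i(j+1)\ge0$. The inequality $V_i(j+1)>V_i(j)$ means that $kd<U_i(j)$. Moreover,
\begin{align}
kd&=\gamma^j\bigl(kV_i(j)-(k-1)V_i(j+1)\bigr)\notag\\
&\le\gamma^jZ\bigl(1-kB_m(j)+kB_m(j+1)\bigr)=\gamma^jZ\bigl(1-B_{m-1}(j+1)\bigr),\label{eq:slope}
\end{align}
where the last step is Pascal's rule.

Let $O'=O\cap C_{i+1}$ and $a=|O'|$. No element of $O\setminus O'$ is a violator, so each has marginal value at most $d$ with respect to $S^i_j$. Monotonicity and submodularity give
\begin{equation}\label{eq:gain}
f(S^i_j\cup O')\ge1-(k-a)d .
\end{equation}
Together with $kd<U_i(j)$, this shows that $a\ge1$ and $f(O'\mid S^i_j)\ge aU_i(j)/k$. There are two possibilities.
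\begin{itemize}
\item Suppose that $j+a>k$. By submodularity, some $k-j$ elements of $O'$ have joint marginal value at least $\frac{k-j}af(O'\mid S_j^i)\ge\frac{k-j}kU_i(j)$. Hence
\[
U_{i+1}(k)\le\Bigl(1-\frac{k-j}k\Bigr)U_i(j)\le\gamma^{k-j}U_i(j).
\]
This gives $V_{i+1}(k)\le V_i(j)\le Z$, which we have excluded.
\item Suppose that $j+a\le k$. By~\eqref{eq:gain}, \eqref{eq:slope} and $1-a/k\le\gamma^a$,
\[
U_{i+1}(j+a)\le\gamma^akd\le\gamma^{j+a}Z\bigl(1-B_{m-1}(j+a)\bigr).
\]
This is~\eqref{eq:barrier} for $i+1$, at the index $j+a$.\qedhere
\end{itemize}
\end{proof}

\subsection{Implementation}\label{sec:impl}

Let $X$ contain each element independently with probability $p=k\sqrt{\ln(n+1)/n}$. If $p\ge1$, the input fits on one machine, so we assume $p<1$. The next lemma is the usual net argument~\cite{HW,Cla}.

\begin{lemma}\label{lem:net}
With probability $1-O(1/n)$, we have $|C_h|=O(hk\sqrt{n\log n})$.
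\end{lemma}
\begin{proof}
There are at most $(n+1)^{k^2}$ tuples. If a tuple has at least $(k^2+1)\ln(n+1)/p$ violators, then $X$ misses all of them with probability at most $(n+1)^{-k^2-1}$. So, with probability $1-O(1/n)$, every tuple without a violator in $X$ has $O(k\sqrt{n\log n})$ violators. Each tuple computed by the algorithm is optimal within a pool that contains $X$, and therefore has no violator in $X$. Finally, $|X|\le2pn$ with probability $1-O(1/n)$ by the Chernoff bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The input is stored on $\lceil n/s\rceil$ workers, and one more machine is the coordinator. In the first round, the workers sample $X$ and send it to the coordinator.

Each iteration with $i<h$ takes two rounds. The coordinator computes the tuple by enumeration and sends it to all workers. This takes $O(k^2\lceil n/s\rceil)=O(s)$ words. The workers then return their violators. In round $2h+2$, the coordinator computes $S_k^h$.

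By Lemma~\ref{lem:net}, all pools and messages have size $O(s)$ with probability $1-O(1/n)$, and the algorithm stops if they do not. Every evaluated set has at most $k$ elements. The ratio follows from Lemma~\ref{lem:ratio}, together with $(1-1/k)^k\le1/e$ and $\frac1{e(h!-1)}\le\frac1{h!}$.
\end{proof}

\end{document}
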